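# A short proof that ARIF loops are diassociative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinyon, Kunen and Phillips proved that every ARIF loop is diassociative. We give a short proof from the defining identities. We construct a homomorphism from the free group of rank two onto any two-generated subloop, by induction on $|u|+|v|+|uv|$, where $|\cdot|$ is syllable length.

## 1. Introduction

In a loop, write $zR(x)=zx$ and $zL(x)=xz$, and compose maps from left to right. Juxtaposition binds more tightly than a dot. An *ARIF loop* is a loop that is flexible ($xy\cdot x=x\cdot yx$) and satisfies

$$R(x)R(yxy)=R(xyx)R(y), \tag{W1}$$

$$L(x)L(yxy)=L(xyx)L(y). \tag{W2}$$

Moufang loops, Steiner loops, RIF loops and flexible C-loops are all ARIF [4].

**Theorem** (Kinyon, Kunen, Phillips [4]). *Every ARIF loop is diassociative: any two of its elements generate a group.*

**Previous work.** The Moufang case is due to Moufang [5], with later proofs by Bruck [2] and Drápal [3]. These use the fact that an associating triple still associates after it is permuted, which fails in Steiner loops [4, §4]. Britten, Kinyon, Kunen and Phillips [1, §6] give a short proof of diassociativity for "stepping-up" loops, but note that not every Steiner loop is of this kind. To my knowledge, the only previous proof of the full theorem is the original one, whose authors remark that they know no simpler proof. It is an induction on the number of syllables (there called blocks), with four parity cases, repeated changes of generators and several subsidiary inductions.

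**What is new.** We prove the full theorem without assuming any result from loop theory. There are three simplifications. Lemma numbers from [4] refer to its arXiv version.

1. We induct on the *perimeter* $|u|+|v|+|uv|$ of a pair of words, keeping the two generators fixed. The perimeter is invariant under a rotation supplied by the inverse property. Cancellation between words is then handled by one rotation and one use of the pigeonhole principle. This replaces the four-case analysis and nested induction of [4, Lemmas 3.13 and 3.16–3.19].
2. The main tool, Lemma 2 below, is [4, Lemma 3.2]. We derive it directly from a recurrence that merely restates (W1). This removes the Euclidean-type induction on $\mathbb Z^2$ in [4, Lemma 3.1].
3. Words of odd length are settled by flexibility. Words of even length are settled by applying Lemma 2 to the triple $(a^{r-1},ab,b^{s-1})$. This avoids the four-stage induction of [4, Lemma 3.24] and its separate treatment of the last exponent.

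The facts in Section 2 all occur in [4] and are proved again here. The derivation of the inverse property follows [4]. So do the ideas of inverting two adjacent syllables, reducing exponents to $1$, and collecting powers of $ab$ (Steps 1, 3 and 4 below).

## 2. Two lemmas

We work in a fixed ARIF loop $Q$. The opposite loop is also ARIF, so every general statement has a valid mirror image. A triple $(p,c,q)$ *associates* if $pc\cdot q=p\cdot cq$.

Let $x'x=1=xx''$. Applying (W1) to $x'$ and cancelling $y$ gives $yx=x'\cdot x(yx)$. Hence $x'\cdot xz=z$ for all $z$, and the mirror statement is $zx\cdot x''=z$. Taking $z=x''$ in the first equation shows that $x'=x''$, and we call this element $x^{-1}$. Thus $Q$ has the *inverse property*:

$$L(x^{-1})=L(x)^{-1},\qquad R(x^{-1})=R(x)^{-1}.$$

From $x=xy\cdot y^{-1}$ we get $(xy)^{-1}x=y^{-1}$, so $(xy)^{-1}=y^{-1}x^{-1}$. Define $c^j=1L(c)^j$ for $j\in\mathbb Z$.

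**Lemma 1.** *Let $c,q\in Q$. For all $j\in\mathbb Z$:*

- **(a)** $R(c^j)=R(c)^j$ *and* $L(c^j)=L(c)^j$;
- **(b)** $q^{-1}\cdot c^jq=(q^{-1}\cdot cq)^j$;
- **(c)** $R(c^{j+2}q)=\alpha R(c^jq)=R(c^jq)\beta$, *where $\alpha,\beta$ are permutations independent of $j$.*

*Proof.* Put $s_j=qL(c)^j$ and $R_j=R(s_j)$. For $x=s_{j+1}$ and $y=s_j^{-1}$ we have

$$xy=c,\qquad xyx=cs_{j+1}=s_{j+2},\qquad yxy=s_j^{-1}c=s_{j-1}^{-1}.$$

So (W1), and (W1) with $x$ and $y$ interchanged, read

$$R_{j+1}R_{j-1}^{-1}=R_{j+2}R_j^{-1},\qquad R_j^{-1}R_{j+2}=R_{j-1}^{-1}R_{j+1}.$$

Thus $\alpha=R_{j+2}R_j^{-1}$ and $\beta=R_j^{-1}R_{j+2}$ are independent of $j$.

When $q=1$, we have $R_0=\mathrm{id}$, $R_{\pm1}=R(c)^{\pm1}$ and $\alpha=R(c)^2$. Therefore $R(c^j)=R(c)^j$. In particular $c^j=1R(c)^j$, so powers are the same in the opposite loop, and the mirror statement completes (a). For general $q$ we now have $s_j=c^jq$, which gives (c).

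Finally, $s_{j+2}=x\cdot yx=s_{j+1}\cdot s_j^{-1}s_{j+1}$ shows that $s_j^{-1}s_{j+1}$ is independent of $j$. Its value is $d=q^{-1}\cdot cq$. Hence $c^jq=qR(d)^j=qd^j$, which is (b). ∎

**Lemma 2.** *Suppose that $(p,c,q)$ associates and that*

$$pc\cdot c^{-1}q=pq=pc^{-1}\cdot cq.$$

*Then $f(i,j)=pc^i\cdot c^jq$ depends only on $i+j$.*

*Proof.* Consider the statements

$$E(i,j):\ f(i+1,j)=f(i,j+1),\qquad D(i,j):\ f(i+2,j)=f(i,j+2).$$

By Lemma 1(c), $f(i,j+2)=f(i,j)\beta$ for all $i,j$, so $E(i,j)$ is equivalent to $E(i,j+2)$. Also by Lemma 1(c), $D(i,j)$ is equivalent to $pc^{i+2}=(pc^i)\alpha$, which does not involve $j$. Together with their mirror images, these facts show that $E(i,j)$ depends only on the parities of $i$ and $j$, and that $D(i,j)$ is independent of both $i$ and $j$.

The hypotheses give $E(0,0)$, $E(0,-1)$, $E(-1,0)$ and $D(-1,-1)$. Hence $D(0,-1)$ holds, and $f(2,-1)=f(0,1)=f(1,0)$. This is $E(1,-1)$, the fourth parity class. So $E(i,j)$ always holds. ∎

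## 3. Proof of the theorem

Fix $a,b\in Q$, and let $F$ be the free group on two letters $x,y$. Each $w\in F$ is uniquely a product $w_1\cdots w_n$ of *syllables*, which are alternately nontrivial powers of the two letters. Its *length* is $|w|=n$. A product of words is *reduced* if its length is the sum of the lengths of the factors.

Define a map $F\to Q$, $w\mapsto[w]$, by recursion on length. Put $[x^i]=a^i$ and $[y^i]=b^i$. For each pair $\{w,w^{-1}\}$ with $|w|\ge2$, choose one reduced factorization $w=uv$ with $u,v\ne1$, and put

$$[w]=[u][v],\qquad [w^{-1}]=[v^{-1}][u^{-1}].$$

Then $[w^{-1}]=[w]^{-1}$ for all $w$. We shall prove that

$$[u][v]=[uv]\qquad\text{for all }u,v\in F. \tag{1}$$

The image of $F$ is then a subgroup of $Q$ containing $a$ and $b$, which proves the theorem.

We induct on the *perimeter* $N=|u|+|v|+|uv|$ of the pair $(u,v)$. Assume (1) for all pairs of smaller perimeter. In particular,

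$$[g][h]=[gh]\qquad\text{whenever } |g|+|h|<N/2. \tag{2}$$

By the inverse property, the *rotation* $(u,v)\mapsto(v,(uv)^{-1})$ does not affect the truth of (1). It permutes $|u|,|v|,|uv|$ cyclically, and so preserves $N$.

Write $u=u'q$ and $v=q^{-1}v'$ as reduced products with $|q|$ maximal. There are three possibilities.

- If $u'=1$ or $v'=1$, then one of $|u|,|v|,|uv|$ is the sum of the other two. After rotating, we may assume that $uv$ is reduced.
- If the last syllable of $u'$ and the first syllable of $v'$ involve different letters, then $q=1$, since there is no third letter with which $q$ could begin. Again $uv$ is reduced.
- Otherwise these two syllables are $t^i$ and $t^j$ for the same letter $t$, and $i+j\neq0$ by maximality.

We treat the last possibility first.

### Case I: two syllables merge

Here we have reduced products

$$u=pt^iq,\qquad v=q^{-1}t^jr,\qquad uv=pt^{i+j}r,$$

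and $N=2(|p|+|q|+|r|)+3$. Rotation gives a pair of the same form, with $(p,q,r)$ replaced by $(q^{-1},r,p^{-1})$. So we may assume that $|q|\le|p|$ and $|q|\le|r|$.

Suppose that $|g|\le|p|$, $|h|\le|r|$, and one of $k,l,k+l$ is zero. Then

$$[gt^kq]\,[q^{-1}t^lh]=[gt^{k+l}h], \tag{3}$$

because this pair has perimeter at most $N-1$.

Put $A=[pq]$, $B=[q^{-1}r]$ and $C=[q]^{-1}\cdot[t][q]$. Since $2|q|+1<N/2$, equation (2) and Lemma 1(b) give $[q^{-1}t^mq]=C^m$ for all $m$. Apply (3) first with $(g,h,k)=(p,q,0)$ and then with $(g,h,l)=(q^{-1},r,0)$. This gives

$$AC^m=[pt^mq],\qquad C^mB=[q^{-1}t^mr]\qquad\text{for all }m.$$

Now (3) with $(g,h)=(p,r)$ says that $AC^k\cdot C^lB=[pt^{k+l}r]$ whenever one of $k,l,k+l$ is zero. So $(A,C,B)$ satisfies the hypotheses of Lemma 2, and

$$[u][v]=AC^i\cdot C^jB=AC^{i+j}\cdot B=[uv].$$

### Case II: the product $uv$ is reduced

Here $N=2n$ with $n=|uv|$, and we may assume that $u,v\ne1$. For any word $w=w_1\cdots w_n$ of length $n$, put

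$$\pi_i(w)=[w_1\cdots w_i]\,[w_{i+1}\cdots w_n]\qquad(1\le i<n).$$

Call $w$ *good* if all the $\pi_i(w)$ are equal. Both $[u][v]$ and, by its definition, $[uv]$ occur among the $\pi_i(uv)$. So it suffices to show that every word of length $n$ is good. This is trivial for $n=2$, so let $n\ge3$. By (2), the map $[\,\cdot\,]$ respects products of words of total length less than $n$, and we use this without comment.

**Claim.** *Let $p,c,q\in F$ satisfy $|p|+|c|+|q|\le n$. Suppose that $([p],[c],[q])$ associates, or that $|pcq|<n$. Then $[p][c]^i\cdot[c]^j[q]$ depends only on $i+j$. In particular, $([p],[c]^m,[q])$ associates for every $m\in\mathbb Z$.*

*Proof.* If one of $p,c,q$ is $1$, this follows from Lemma 1(a). Otherwise any two of them have total length less than $n$. Let $d$ be $c$ or $c^{-1}$. Two of the three words $p^{-1},d,q$ begin with powers of the same letter, so one of the products $pd$, $d^{-1}q$, $pq$ is not reduced. The pair $(pd,d^{-1}q)$ therefore has perimeter less than $2n$, and

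$$[p][d]\cdot[d]^{-1}[q]=[p][q].$$

If $|pcq|<n$, then $(pc,q)$ and $(p,cq)$ also have perimeter less than $2n$, so $([p],[c],[q])$ associates. Under either hypothesis, Lemma 2 applies. ∎

**Step 1: $\pi_i(w)=\pi_{i+2}(w)$ for $1\le i\le n-3$.** Write $w=pcq$ with $p=w_1\cdots w_i$ and $c=w_{i+1}w_{i+2}$. Since $w_i$ and $w_{i+2}$ are powers of the same letter, $|pc^{-1}q|<n$. The Claim for $(p,c^{-1},q)$, with $m=-1$, shows that $([p],[c],[q])$ associates. This is the required equality.

Consequently, $w$ is good as soon as $\pi_i(w)=\pi_j(w)$ for one odd $i$ and one even $j$.

**Step 2: odd length.** Suppose that $n$ is odd, and write $w=w_1gw_n$. Then $w_1$ and $w_n$ are powers of the same letter $t$. By flexibility $L([t])$ commutes with $R([t])$, so Lemma 1(a) gives

$$\pi_1(w)=[w_1]\cdot[g][w_n]=[w_1][g]\cdot[w_n]=\pi_{n-1}(w).$$

Hence $w$ is good. From now on let $n=2k\ge4$.

**Step 3: interior exponents.** Write $w=pt^mq$, where $t^m$ is the $i$th syllable, $t$ is a letter and $1<i<n$. The equality $\pi_{i-1}(w)=\pi_i(w)$ says that $([p],[t]^m,[q])$ associates. By the Claim and Step 1, if $ptq$ is good then so is $w$. It therefore suffices to treat words in which every syllable, except possibly the first and last, has exponent $1$. Up to interchanging the letters, these are the words

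$$w=x^r(yx)^{k-1}y^s\qquad(r,s\ne0).$$

**Step 4: the remaining words.** Put $C=ab$ and $w'=x^r(yx)^{k-1}y$. By Step 1, Lemma 1(a) and the equation $b=a^{-1}C$,

$$\pi_{n-1}(w')=\pi_1(w')=a^r\cdot bC^{k-1}=a^r\cdot a^{-1}C^k=a^{r-1}C^k.$$

The words $x^{r-1},\,xy,\,y^{s-1}$ have total length at most $4\le n$, and their product $x^ry^s$ has length $2<n$. So the Claim applies to them, and gives the third equality in

$$\pi_{n-1}(w)=\pi_{n-1}(w')\,b^{s-1}=a^{r-1}C^k\cdot b^{s-1}=a^{r-1}C\cdot C^{k-1}b^{s-1}.$$

The last expression is $[x^ry]\,[(xy)^{k-1}y^{s-1}]=\pi_2(w)$. Since $n-1$ is odd, $w$ is good.

This completes the induction, and with it the proof of the theorem. ∎

**Remark.** Section 3 uses only flexibility, the inverse property, Lemma 1(a,b) and Lemma 2. The proof of Lemma 1(b) uses only flexibility, the inverse property and Lemma 1(a). So any flexible inverse property loop in which the statements of Lemma 1(a) and Lemma 2 hold is diassociative.
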